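\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Admissible bidegrees of generic bilinear systems\\ with a zero-dimensional projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the degree at which linear algebra solves an overdetermined bilinear system.
For $s\geq n+m+1$ general bilinear forms on $\P^n\times\P^m$, in any characteristic, we prove that the Macaulay matrix has maximal rank in every bidegree $(a,1)$.
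This is the analogue of Fr\"oberg's conjecture for modules with a linear presentation, and it shows that general Steiner bundles on projective space have natural cohomology.
The proof uses vector bundles on an elliptic curve.
We then consider general systems with prescribed solutions, which project onto finitely many points and may have fibers of positive dimension.
We show that multiplication maps exist at, or close to, the bidegree predicted by counting rows and columns.
Finally, we deduce that a general subspace of $(n+1)\times(m+1)$ matrices of dimension at most $(1-\varepsilon)mn$ can be searched for planted matrices of rank one in polynomial time, for every fixed $\varepsilon>0$.
\end{abstract}

\section{Introduction}

The cost of solving a polynomial system by linear algebra depends on the degree of the Macaulay matrix that has to be reduced.
For an overdetermined system this degree is far below the worst-case bounds, and it is usually predicted by counting rows and columns.
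Such predictions are hard to prove; Fr\"oberg's conjecture \cite{Fro} is the best known instance.
We prove the prediction for bilinear systems, in the bidegrees used by eigenvalue methods.
We also extend it, with a small loss, to systems whose solutions project onto a finite, nonempty set.

\paragraph{Rectangular eigenvalue problems}
A system of $s$ bilinear equations on $\P^n\times\P^m$ can be written as
\[
(y_0,\dots,y_m)\cdot\Phi(x)=0,
\]
where $\Phi$ is an $(m+1)\times s$ matrix of linear forms in $x_0,\dots,x_n$.
The projection of its solutions to $\P^n$ is the set of points where $\Phi$ drops rank, and the fibers are the eigenspaces.
For $n=1$ and $s=m+1$ this is the usual eigenvalue problem.
In general it is a rectangular multiparameter eigenvalue problem \cite{VDM}.
It also appears in tensor decomposition, where the solutions are the matrices of rank one in a given linear space \cite{JLV,TV}.

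To solve it, one multiplies the equations by all the monomials of degree $a-1$ in $x$.
Bender, Bus\'e, Checa and Tsigaridas \cite{BBCT} call the bidegree $(a,1)$ \emph{admissible} when a rank condition holds for the resulting matrices.
They show that at such a bidegree there are multiplication maps whose eigenvalues give the projection, whatever the dimension of the fibers.
The matrices have $(m+1)\binom{n+a}{n}$ rows, so the cost of the method is decided by the least admissible $a$.

\paragraph{Problem statement}
Let $I$ be the ideal of the system in $R=k[x_0,\dots,x_n,y_0,\dots,y_m]$.
Put $w=m+1$ and $\nu_a=\binom{n+a}{n}$.
For $a\geq1$, the number of rows minus the number of columns of the Macaulay matrix in bidegree $(a,1)$ is
\begin{equation}\label{eq:chi}
\chi(a):=w\nu_a-s\nu_{a-1}=\frac{\nu_{a-1}}{a}\,\bigl(nw-a(s-w)\bigr).
\end{equation}
This is a lower bound for the Hilbert function $\HF_{R/I}(a,1)$. We consider two questions.
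\begin{itemize}
\item Is the Hilbert function of a general system equal to $\max\{0,\chi(a)\}$?
\item What is the least admissible $a$ for a general system with prescribed solutions?
\end{itemize}

\paragraph{Context and contributions}
For $s\leq n+m$, the Hilbert function of a general system in bidegree $(a,1)$ is given by the Buchsbaum--Rim complex; see \cite{FSS} for Gr\"obner bases in this range.
The overdetermined range $s\geq n+m+1$ has been studied from two sides.
In cryptanalysis, Baena, Cabarcas and Verbel \cite{BCV} base their complexity estimates on a semiregularity hypothesis, supported by experiments, which amounts to a positive answer to the first question.
In algebraic geometry, the same question asks whether the kernel of a general map $\cO_{\P^n}(-1)^s\to\cO_{\P^n}^w$ has natural cohomology.
This problem goes back to the work of Ellia and Hirschowitz \cite{EH}.
Coskun, Huizenga and Smith \cite{CHS} solved it after replacing $(w,s)$ by a sufficiently large multiple.
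To our knowledge, the general case was open.

Our main result (Theorem~\ref{thm:generic}) answers the first question for all $n$, $m$ and $s\geq n+m+1$, in every characteristic.
In particular, the least admissible bidegree of the form $(a,1)$ has
\[
a=\left\lceil\frac{n(m+1)}{s-m-1}\right\rceil .
\]
By semicontinuity, it is enough to exhibit one system with this behavior.
We obtain it from the multiplication of sections of two line bundles on a curve.
This construction is due to Schwarzenberger \cite{Sch} for the projective line, and appears in \cite{Arr} for other varieties.
The kernel and the cokernel of the Macaulay matrix are then the two cohomology groups of a twisted symmetric power of a vector bundle on the curve.
On the projective line, this is useful only when the slope of the bundle is an integer.
On an elliptic curve there are suitable bundles of every slope, by the work of Atiyah \cite{Ati} and Oda \cite{Oda}, and this is what removes all the divisibility conditions.

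For the second question, Telen and Vannieuwenhoven \cite{TV} considered the bilinear forms vanishing at $r\leq mn$ general points.
They conjectured that $\HF_{R/I}(a,1)=r$ as soon as $\chi(a)\leq r$.
Assuming this, they obtained a polynomial-time algorithm for $r\leq(1-\varepsilon)mn$.
The unconditional bounds that we know for polynomial time are about $mn/4$, by Johnston, Lovitz and Vijayaraghavan \cite{JLV}, and about $mn/2$, by Dastidar, Weicht and Wein \cite{DWW}.

We prove that $(a,1)$ is admissible for $r\leq n(m-\lfloor m/a\rfloor)$, also in the presence of fibers of positive dimension (Theorem~\ref{thm:planted}).
This makes the range $(1-\varepsilon)mn$ unconditional (Theorem~\ref{thm:complexity}).
The same theorem gives the exact least admissible $a$ for many systems with fewer solutions (Corollary~\ref{cor:least}).
We prove the conjecture of \cite{TV} completely for $a=2$ (Theorem~\ref{thm:two}).
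For $a\geq3$ we prove it only up to a lower-order gap, which we quantify in Section~\ref{sec:allforms}.

\paragraph{Organization of the paper}
Section~\ref{sec:admissible} recalls admissible bidegrees and reduces our questions to the construction of examples.
Section~\ref{sec:generic} contains the main theorem and its consequences for vector bundles and for higher bidegrees.
Section~\ref{sec:planted} treats systems with prescribed solutions, and Section~\ref{sec:complexity} gives the complexity bounds.

\paragraph{Notation}
The field $k$ is algebraically closed, of any characteristic, and $n\geq1$.
A property holds for a \emph{general} point of an irreducible variety if it holds on a nonempty open subset.
The ring $R$ is bigraded by $\deg x_i=(1,0)$ and $\deg y_j=(0,1)$.
We write $S=k[x_0,\dots,x_n]$, so that $\dim S_a=\nu_a$, and $\mathfrak p_\xi\subset S$ for the ideal of a point $\xi\in\P^n$.
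For a bilinear system with matrix $\Phi$, we put
\[
M:=(R/I)_{\ast,1}=\operatorname{coker}\bigl(\Phi\colon S(-1)^s\to S^w\bigr).
\]
The Macaulay matrix in bidegree $(a,1)$ is the map $\Phi_a\colon S_{a-1}^s\to S_a^w$, and $\HF_{R/I}(a,1)=\dim M_a$.
The scheme $V(I)\subset\P^n\times\P^m$ is the projectivization of the sheaf $\widetilde M$ on $\P^n$.

\section{Admissible bidegrees}\label{sec:admissible}

We recall the definition from \cite{BBCT} in the case that we need.

\begin{definition}
For $a\geq1$, the bidegree $(a,1)$ is \emph{admissible} for a bilinear system if $\dim M_a=\dim M_{a+1}$ and $hM_{a-1}=M_a$ for some $h\in S_1$.
\end{definition}

By \cite[Theorem~2.3]{BBCT}, if $(a,1)$ is admissible, then so is $(a',1)$ for all $a'\geq a$.
In particular, $\dim M_{a'}=\dim M_a$ for all $a'\geq a$.

\begin{example}\label{ex:running}
Let $n=4$, $m=5$ and $s=12$.
Then $\chi(1),\dots,\chi(4)$ are $18,30,30,0$, and $\Phi_4$ is a square matrix of size $420$.
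The first question asks, in particular, whether its determinant is nonzero as a polynomial in the coefficients of the system.
\end{example}

The fibers of $V(I)\to\P^n$ are linear spaces. So we prescribe solutions as follows.

\begin{definition}
Let $\rho=(\rho_1,\dots,\rho_t)$ be positive integers, and put $r=\sum_i\rho_i$.
A \emph{configuration of type $\rho$} consists of points $\xi_i\in\P^n$ and linear subspaces $\Lambda_i\subset\P^m$ of dimension $\rho_i-1$.
Restriction to the varieties $\xi_i\times\Lambda_i$ gives a map of graded $S$-modules
\[
\ev\colon S^w=R_{\ast,1}\longrightarrow P:=\bigoplus_{i=1}^t\,(S/\mathfrak p_{\xi_i})\otimes H^0\bigl(\Lambda_i,\cO(1)\bigr).
\]
The configuration is \emph{independent} if $\ev$ is surjective in degree $1$.
A \emph{system of type $\rho$} is an independent configuration together with $s$ bilinear forms that vanish on it.
\end{definition}

Note that $\dim P_a=r$ for all $a\geq0$.
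The independent configurations form an open subset of a product of projective spaces and Grassmannians.
The systems of type $\rho$ form a vector bundle over this subset.
Hence, when they exist, they form an irreducible variety, and we can speak of a general one.

\begin{lemma}\label{lem:criterion}
Let $a\geq2$. Every system of type $\rho$ satisfies $\dim M_a\geq\max\{r,\chi(a)\}$.
If $\dim M_a=r$, then:
\begin{itemize}
\item[i)] $\ev$ induces an isomorphism $M_{a'}\cong P_{a'}$ for every $a'\geq a$;
\item[ii)] the bidegree $(a,1)$ is admissible;
\item[iii)] if the $\xi_i$ are distinct, then $V(I)=\bigcup_i\xi_i\times\Lambda_i$ as schemes.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $h\in S_1$ that vanishes at no $\xi_i$.
Multiplication by $h$ is bijective from $P_j$ to $P_{j+1}$ for $j\geq0$.
So $\ev$ is surjective in all degrees $j\geq1$.
As it factors through $M$, we get $\dim M_a\geq r$.
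The inequality $\dim M_a\geq\chi(a)$ is clear.

Let $N=\ker(\ev)$ and $P'=S^w/N\subset P$.
The form $h$ is a nonzerodivisor on $P'$, and $P'/hP'$ vanishes in degrees at least $2$.
Thus $P'$ has regularity at most $1$, and $N$ is generated in degrees at most $2$.
If $\dim M_a=r$, then the submodule $I_{\ast,1}\subset N$ agrees with $N$ in degree $a$, and therefore in all higher degrees.
This proves i), and iii) follows because $\widetilde M\cong\widetilde P$.
Finally, $M_{a-1}$ surjects onto $P_{a-1}$ and $hP_{a-1}=P_a\cong M_a$, which gives ii).
\end{proof}

\begin{remark}\label{rk:semicontinuity}
The function $\dim M_a$ is upper semicontinuous.
So, to prove that $\dim M_a=r$ for a general system of type $\rho$, it suffices to construct one system of type $\rho$ with $\dim M_a\leq r$.
\end{remark}

\section{Generic systems}\label{sec:generic}

In this section no solution is prescribed.

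\begin{theorem}\label{thm:generic}
Let $w\geq1$ and $s\geq w+n$, and let $\Phi$ be a general $w\times s$ matrix of linear forms on $\P^n$.
Then $\Phi_a$ has maximal rank for every $a$.
In other words, $s\geq n+m+1$ general bilinear forms on $\P^n\times\P^m$ satisfy
\[
\HF_{R/I}(a,1)=\max\left\{0,\ (m+1)\binom{n+a}{n}-s\binom{n+a-1}{n}\right\}\qquad\text{for all }a\geq0.
\]
The bidegree $(a,1)$ is admissible if and only if $a\geq a_0:=\lceil nw/(s-w)\rceil$.
\end{theorem}

The proof relies on the following lemma, which we use again in Section~\ref{sec:allforms}.
It is a special case of the theory of semistable bundles on elliptic curves \cite{Ati,Oda}.
We include a direct argument, valid in all characteristics.

\begin{lemma}\label{lem:elliptic}
Let $c>e\geq1$ be integers.
There are an elliptic curve $E$ and a globally generated vector bundle $Q$ on $E$, of rank $e$ and degree $c$, with the following property.
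Let $G$ be $\Sym^aQ$ or $\bigwedge^aQ$, and let $F$ be a line bundle of degree $w$. Then:
\begin{itemize}
\item[i)] $H^0(G\otimes F^{-1})=0$ if $ac<ew$;
\item[ii)] $H^1(G\otimes F^{-1})=0$ if $ac>ew$;
\item[iii)] both groups vanish if $ac=ew$ and $F$ is general.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E'$ be an elliptic curve, ordinary if the characteristic is positive.
The group $E'(k)$ has a cyclic subgroup $\Gamma$ of order $e$.
The quotient map $\varphi\colon E'\to E:=E'/\Gamma$ is an \'etale Galois cover of degree $e$.
Choose a line bundle $\mathcal N$ of degree $c$ on $E'$, and put $Q=\varphi_*\mathcal N$.
This bundle has rank $e$, and its degree is $c$ by Riemann--Roch.
For every $p\in E$, the line bundle $\mathcal N(-\varphi^*p)$ has degree $c-e>0$.
Hence $H^1(Q(-p))=0$, and $Q$ is globally generated.

We have $\varphi^*Q\cong\bigoplus_{\gamma\in\Gamma}\gamma^*\mathcal N$.
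Therefore $\varphi^*(G\otimes F^{-1})$ is a direct sum of line bundles, all of degree $ac-ew$.
Pullback by $\varphi$ is injective on global sections, which proves i).
The same argument applied to the dual bundle, together with Serre duality, proves ii).

Suppose that $ac=ew$.
The map $F\mapsto\varphi^*F$ has finite fibers.
So, for all but finitely many $F$, none of the summands of $\varphi^*(G\otimes F^{-1})$ is trivial.
Then neither this bundle nor its dual has a nonzero section, which proves iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
By \eqref{eq:chi}, the matrix $\Phi_a$ has more rows than columns exactly when $a<a_0$.
If $\Phi_{a_0-1}$ is injective, then so is $\Phi_a$ for all smaller $a$, because $\ker\Phi$ is a submodule of a free module.
If $\Phi_{a_0}$ is surjective, then so is $\Phi_a$ for all larger $a$, because $M$ is generated in degree $0$.
These are two open conditions on $\Phi$.
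Thus it is enough to construct one matrix for which every $\Phi_a$ has maximal rank.

Put $c=s-w\geq n$.
We choose a smooth projective curve $C$, a globally generated bundle $Q$ of rank $n$ and degree $c$, and a line bundle $F$, as follows.
\begin{itemize}
\item If $c>n$, then $C=E$ and $Q$ are given by Lemma~\ref{lem:elliptic} with $e=n$, and $F$ is general of degree $w$.
\item If $c=n$, then $C=\P^1$, $Q=\cO(1)^n$ and $F=\cO(w+1)$.
\end{itemize}
Let $L=\det Q$. In both cases $F^{-1}$ and $L^{-1}\otimes F^{-1}$ have no nonzero sections, and
\[
h^1(F^{-1})=w,\qquad h^1(L^{-1}\otimes F^{-1})=w+c=s .
\]
Moreover,
\begin{equation}\label{eq:natural}
H^0(\Sym^aQ\otimes F^{-1})=0\quad\text{or}\quad H^1(\Sym^aQ\otimes F^{-1})=0\qquad\text{for every }a\geq0.
\end{equation}
In the first case this is Lemma~\ref{lem:elliptic}; note that at most one value of $a$ imposes a condition on $F$.
In the second case the bundle is a sum of copies of $\cO(a-w-1)$.

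Among the $(n+1)$-tuples of sections of $Q$, those that fail to generate a given fiber have codimension $2$.
As $C$ is a curve, a general tuple generates $Q$ everywhere.
Identifying the tuple with $x_0,\dots,x_n$, we obtain an exact sequence of vector bundles
\begin{equation}\label{eq:euler}
0\longrightarrow L^{-1}\xrightarrow{\ \ell\ }S_1\otimes\cO_C\longrightarrow Q\longrightarrow0 .
\end{equation}
We tensor $\ell$ with $F^{-1}$ and take $H^1$. This gives a linear map
\[
\Phi\colon H^1(L^{-1}\otimes F^{-1})\longrightarrow S_1\otimes H^1(F^{-1}),
\]
that is, a $w\times s$ matrix of linear forms.

At each point $p\in C$, the image of $\ell$ is spanned by a nonzero linear form $\ell_p$, and the symmetric algebra of the fiber $Q_p$ is $S/(\ell_p)$.
Hence, for each $a\geq1$, multiplication by $\ell$ gives an exact sequence
\[
0\longrightarrow S_{a-1}\otimes L^{-1}\longrightarrow S_a\otimes\cO_C\longrightarrow\Sym^aQ\longrightarrow0 .
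\]
Its first map is $\mathrm{id}\otimes\ell$, followed by the multiplication $S_{a-1}\otimes S_1\to S_a$.
So, after tensoring with $F^{-1}$, the map that it induces on $H^1$ is $\Phi_a$.
Since $H^0(F^{-1})=0$, the long exact sequence of cohomology gives
\[
\ker\Phi_a\cong H^0(\Sym^aQ\otimes F^{-1}),\qquad\operatorname{coker}\Phi_a\cong H^1(\Sym^aQ\otimes F^{-1}).
\]
By \eqref{eq:natural}, the map $\Phi_a$ has maximal rank.

For a general system we now have $M_a\neq0$ for $a<a_0$, and $M_a=0$ for $a\geq a_0$.
The bidegrees $(a,1)$ with $a\geq a_0$ are thus admissible.
The others are not, since the Hilbert function is constant from an admissible bidegree on.
\end{proof}

\begin{example}[Cont.~Example~\ref{ex:running}]
Here $Q$ has rank $4$ and degree $6$, and $F$ has degree $6$.
The bundle $\Sym^4Q\otimes F^{-1}$ has degree $0$, and it has no cohomology for general $F$.
So the determinant of $\Phi_4$ is nonzero in every characteristic, and the Hilbert function of $M$ is $6,18,30,30,0$.
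\end{example}

\begin{remark}
The hypothesis $s\geq w+n$ cannot be weakened.
If $w<s<w+n$, then $M$ does not have finite length, while Cramer's rule gives a nonzero element in $\ker\Phi_{w+1}$.
\end{remark}

A vector bundle on $\P^n$ has \emph{natural cohomology} if each of its twists has at most one nonzero cohomology group.

\begin{corollary}\label{cor:natural}
Let $n\geq2$ and $s\geq w+n$.
The kernel $K$ of a general map $\cO_{\P^n}(-1)^s\to\cO_{\P^n}^w$ has natural cohomology.
So does its dual, the general Steiner bundle.
\end{corollary}

\begin{proof}
The map is surjective, because $M$ has finite length.
For $a\geq0$, the only groups that can be nonzero are $H^0(K(a))=\ker\Phi_a$ and $H^1(K(a))=\operatorname{coker}\Phi_a$, and one of them vanishes.
For $a<0$, only $H^n(K(a))$ can be nonzero.
The statement for the dual follows from Serre duality.
\end{proof}

\subsection{Higher bidegrees}

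Theorem~\ref{thm:generic} also applies to systems that are not bilinear.

\begin{corollary}
Let $I$ be generated by $s$ general forms of bidegree $(A,B)$, with $A,B\geq1$, and now put $w=\binom{m+B}{m}$.
\begin{itemize}
\item[i)] If $A=1$ and $s\geq w+n$, then $\HF_{R/I}(a,B)=\max\{0,w\nu_a-s\nu_{a-1}\}$ for all $a\geq1$.
\item[ii)] Let $A\leq a\leq w$. The Macaulay map $S_{a-A}^s\to S_a^w$ in bidegree $(a,B)$ is surjective if $s\nu_{a-A}\geq(w+A)\nu_a$, and injective if $s\nu_{a-A}\leq(w-A)\nu_a$.
\end{itemize}
\end{corollary}

\begin{proof}
The module $(R/I)_{\ast,B}$ is presented by a general $w\times s$ matrix of forms of degree $A$. This gives i).

For ii), put $w_0=w$ and $w_{i+1}=\lceil w_i\nu_{a-i}/\nu_{a-i-1}\rceil$ for $0\leq i<A$.
We have $\nu_j/\nu_{j-1}=1+n/j$ and $w_i\geq a$, so $w_{i+1}\geq w_i+n$.
By Theorem~\ref{thm:generic}, a general $w_i\times w_{i+1}$ matrix of linear forms maps $S_{a-i-1}^{w_{i+1}}$ onto $S_{a-i}^{w_i}$.
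The product of these $A$ matrices has entries of degree $A$, and it maps $S_{a-A}^{w_A}$ onto $S_a^w$.
Adding the inequalities $w_{i+1}\nu_{a-i-1}<w_i\nu_{a-i}+\nu_a$ gives $w_A\nu_{a-A}<(w+A)\nu_a$, so $w_A\leq s$.
We add zero columns to the product and conclude by semicontinuity.

For injectivity, we round down instead.
The same argument gives an injective product with $w_A\nu_{a-A}>(w-A)\nu_a$, and we keep $s$ of its columns.
\end{proof}

\section{Systems with prescribed solutions}\label{sec:planted}

We return to bilinear systems, with $w=m+1$.
By Lemma~\ref{lem:criterion} and \eqref{eq:chi}, the equality $\dim M_a=r$ requires
\begin{equation}\label{eq:necessary}
s\geq w+\frac{nw}{a}-\frac{r}{\nu_{a-1}} .
\end{equation}
The next theorem gives sufficient conditions that are close to this one.

\begin{theorem}\label{thm:planted}
Let $2\leq a\leq w$ and $q=\lfloor w/a\rfloor$. Assume one of the following:
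\begin{itemize}
\item[i)] $s\geq w+n\lceil w/a\rceil$, \ $r\leq n(w-\lceil w/a\rceil)$, \ and $\rho_i\leq q$ for all $i$;
\item[ii)] $s\geq w+nw/a$, \ $r\leq n(a-1)(q-1)$, \ and $\rho_i\leq q-1$ for all $i$.
\end{itemize}
Then systems of type $\rho$ exist, and a general one satisfies $\HF_{R/I}(a,1)=r$.
Its solutions are exactly the prescribed ones, and $(a,1)$ is admissible.
\end{theorem}

We will build a block diagonal example. The following lemma provides the blocks.
Its cohomological part is a standard argument of Gruson, Lazarsfeld and Peskine \cite{GLP}; compare also \cite{TV}.

\begin{lemma}\label{lem:block}
Let $1\leq v\leq a$ and $0\leq u\leq n(v-1)$, and let $\xi_1,\dots,\xi_u\in\P^n$ be general.
There are points $\eta_i\in\P^{v-1}$ such that the configuration of the points $(\xi_i,\eta_i)$ is independent, and $v+n$ bilinear forms vanishing on it for which $\dim M_a=u$.
\end{lemma}

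\begin{proof}
For $v=1$, we take the forms $x_0y_0,\dots,x_ny_0$. Assume that $v\geq2$.
It is enough to find one example, with no condition on the $\xi_i$.
Indeed, by Remark~\ref{rk:semicontinuity}, the examples then contain a dense open subset of the variety of systems, and this variety dominates $(\P^n)^u$.

The Segre variety $X=\P^n\times\P^{v-1}$ is smooth and nondegenerate, of codimension $c=n(v-1)$ in $\P^{(n+1)v-1}$.
A general linear subspace $\P^c$ meets $X$ in a reduced set of at least $c+1$ points, any $c+1$ of which span $\P^c$.
This is the general position theorem, applied to a smooth curve section of $X$.
See \cite[Ch.~III, \S1]{ACGH} in characteristic zero.
In positive characteristic it holds for curves that are not strange \cite{Rat}, and a smooth nondegenerate curve in a space of dimension at least $3$ is not strange \cite[Theorem~IV.3.9]{Har}; the case $c=1$ is immediate.

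We choose $u\leq c$ of these points.
They are linearly independent, and there is a hyperplane of $\P^c$ that contains them and none of the others.
This hyperplane is defined by $(n+1)v-c=v+n$ bilinear forms.
The scheme of solutions of these forms consists of $u$ reduced points.
As it is the projectivization of $\widetilde M$, this sheaf has finite support and length $u$.

Let $K_\bullet$ be the sheafified Buchsbaum--Rim complex of the $v\times(v+n)$ matrix $\Phi$ \cite[\S A2.6]{Eis}.
We have $K_0=\cO^v$ and $K_1=\cO(-1)^{v+n}$.
For $2\leq j\leq n+1$, the term $K_j$ is a sum of copies of $\cO(-v-j+1)$, and there are no other terms.
The complex is exact wherever $\Phi$ is surjective, so all its homology sheaves have finite support.
It follows that the hypercohomology group $\mathbb H^0(K_\bullet(a))$ is $H^0(\widetilde M(a))$, of dimension $u$.

On the other hand, since $a\geq v$, every summand of $K_\bullet(a)$ has degree at least $-n$, and hence no higher cohomology.
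Therefore $\mathbb H^0(K_\bullet(a))$ is the cokernel of $H^0(K_1(a))\to H^0(K_0(a))$, which is $M_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planted}]
By Lemma~\ref{lem:criterion} and Remark~\ref{rk:semicontinuity}, we need one system of type $\rho$ with $\dim M_a=r$.

Assume i).
We divide the variables $y_0,\dots,y_m$ into $q$ groups of size $a$ and, if $a$ does not divide $w$, one small group of size $w-qa$.
We say that a group of size $v$ has capacity $n(v-1)$.
The total capacity is $n(w-\lceil w/a\rceil)\geq r$.

We claim that we can assign $\rho_i$ different groups to each index $i$, so that the number of indices assigned to a group is at most its capacity.
Suppose first that $r>qn(a-1)$.
The excess $r-qn(a-1)$ is at most the capacity of the small group, hence at most $n(a-1)$.
There are $t\geq r/q>n(a-1)$ indices.
So we can assign the small group to as many different indices as the excess.
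In all cases, at most $qn(a-1)$ assignments remain to be made, and at most $q$ for each index.
We list them index by index and distribute them cyclically among the $q$ groups of size $a$.
This proves the claim.

Now choose general points $\xi_1,\dots,\xi_t$.
For each group $j$, of size $v_j$, apply Lemma~\ref{lem:block} to the points $\xi_i$ assigned to it.
We obtain points $\eta_{ij}$ in the coordinate subspace of $\P^m$ that corresponds to this group.
We also obtain $v_j+n$ bilinear forms, which involve only the $y$-variables of the group.
Let $\Lambda_i$ be the span of the $\rho_i$ points $\eta_{ij}$.
These points lie in independent coordinate subspaces, so $\dim\Lambda_i=\rho_i-1$.

Each form vanishes at all the points $(\xi_i,\eta_{ij})$, either by construction or because it belongs to another group.
By linearity in $y$, it vanishes on every $\xi_i\times\Lambda_i$.
Both $\ev$ and $\Phi$ are direct sums over the groups.
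Hence the configuration is independent and $\dim M_a=r$.
We have used $w+n\lceil w/a\rceil$ forms, and we complete the system with zero forms.

Assume ii).
We take $q-1$ groups of size $a$, distribute all the indices cyclically among them, and treat them as above.
There remain $w'=w-(q-1)a\geq a$ variables and
\[
s'=s-(q-1)(a+n)\ \geq\ w'+\frac{nw'}{a}\ \geq\ w'+n
\]
equations.
For the last block we take a general $w'\times s'$ matrix of linear forms.
By Theorem~\ref{thm:generic}, its cokernel vanishes in degree $a$. So again $\dim M_a=r$.
\end{proof}

Part ii) often determines the least admissible bidegree exactly.

\begin{corollary}\label{cor:least}
Let $s\geq w+n$, and suppose that $a_0=\lceil nw/(s-w)\rceil\geq2$.
Assume that condition ii) of Theorem~\ref{thm:planted} holds for $a=a_0$, and that $r<\nu_{a_0-2}/(a_0-1)$.
Then, for a general system of type $\rho$, the bidegree $(a,1)$ is admissible if and only if $a\geq a_0$.
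\end{corollary}

\begin{proof}
The bidegrees with $a\geq a_0$ are admissible, with Hilbert function $r$.
By \eqref{eq:chi}, we have $\dim M_{a_0-1}\geq\chi(a_0-1)\geq\nu_{a_0-2}/(a_0-1)>r$.
So no smaller $a$ is admissible.
\end{proof}

\begin{example}[Cont.~Example~\ref{ex:running}]
In $\P^4\times\P^5$, take eight general lines of the form $\xi_i\times\Lambda_i$.
Then $r=16$, and $s=14$ bilinear forms vanish on them.
By Theorem~\ref{thm:planted}~i), the bidegree $(3,1)$ is admissible, and the square matrix $\Phi_3$, of size $210$, has corank $16$.
The bidegree $(2,1)$ is not admissible, since $\chi(2)=20$.
For comparison, the bound of \cite[Theorem~4.2]{BBCT}, which makes no genericity assumption, is $(18014,9)$.
\end{example}

\subsection{All the forms through general points}\label{sec:allforms}

Let all the $\rho_i$ be $1$, and let $I$ be generated by all the bilinear forms that vanish at $r$ general points, so that $s=w(n+1)-r$.
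For $a\geq2$, the necessary condition \eqref{eq:necessary} becomes
\begin{equation}\label{eq:TV}
r\leq nw\Bigl(1-\frac1a\Bigr)\frac{\nu_{a-1}}{\nu_{a-1}-1}.
\end{equation}
The conjecture of Telen and Vannieuwenhoven \cite{TV} predicts that it is sufficient when $r\leq mn$.
For $a\leq w$, Theorem~\ref{thm:planted}~i) shows that
\[
r\leq n\bigl(w-\lceil w/a\rceil\bigr)=n\bigl(m-\lfloor m/a\rfloor\bigr)
\]
is sufficient.
The two bounds differ by less than $n+nw/(\nu_{a-1}-1)$.
They allow the same integers $r$ when $a$ divides $w$ and $\nu_{a-1}>nw$.
For $a=2$, a second use of elliptic curves closes the gap.

\begin{theorem}\label{thm:two}
Let $m\geq1$ and $r\leq(n+1)(m+1)$, and let $I$ be generated by the bilinear forms that vanish at $r$ general points of $\P^n\times\P^m$.
Then $\HF_{R/I}(2,1)=r$ if and only if $2r\leq(n+1)(m+1)$.
\end{theorem}

\begin{proof}
The condition is \eqref{eq:TV} for $a=2$, so it is necessary. Assume that $2r\leq(n+1)w$.
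We first construct an elliptic curve $E$, a line bundle $F$ of degree $w$, and a subsheaf $\cV\subset S_1\otimes\cO_E$ such that
\begin{equation}\label{eq:vanishing}
H^1(\cV\otimes F)=H^1\bigl({\textstyle\bigwedge^2}\cV\otimes F\bigr)=0,
\end{equation}
and such that the quotient by $\cV$ is $\bigoplus_{i=1}^rk_{p_i}$, for distinct points $p_i\in E$.

If $r\leq n+1$, we take $\cV=\bigoplus_{i=1}^r\cO(-p_i)\oplus\cO^{n+1-r}$ and a general $F$.
Since $w\geq2$, the bundles in \eqref{eq:vanishing} are sums of nontrivial line bundles of nonnegative degree, so \eqref{eq:vanishing} holds.

If $r>n+1$, we take $Q$ from Lemma~\ref{lem:elliptic}, with $e=n+1$ and $c=r$, and a general $F$.
By that lemma and Serre duality, $Q^\vee$ satisfies \eqref{eq:vanishing}.
A choice of $n+1$ sections of $Q$ that generate one fiber embeds $Q^\vee$ in $S_1\otimes\cO_E$, with colength $r$.
The Quot scheme of subsheaves of colength $r$ in a vector bundle on a smooth curve is irreducible, and its general quotient is supported at $r$ distinct points.
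As \eqref{eq:vanishing} is an open condition, we can take $\cV$ to be a general subsheaf of colength $r$.

The surjection $S_1\otimes\cO_E\to k_{p_i}$ is the evaluation at a point $\xi_i\in\P^n$.
We identify $y_0,\dots,y_m$ with a basis of $H^0(F)$.
Since $w\geq2$, this defines a morphism $E\to\P^m$, and we let $\eta_i$ be the image of $p_i$.
The bilinear forms that vanish at the points $(\xi_i,\eta_i)$ are the elements of $H^0(\cV\otimes F)$.
The configuration is independent, because $H^1(\cV\otimes F)=0$.

Near $p_i$, in suitable coordinates, $\cV$ is generated by $zx_0,x_1,\dots,x_n$, where $z$ is a local parameter on $E$.
This is a regular sequence in $\cO_{E,p_i}[x_0,\dots,x_n]$.
Hence the part of degree $2$ of the Koszul complex gives an exact sequence
\[
0\longrightarrow{\textstyle\bigwedge^2}\cV\longrightarrow S_1\otimes\cV\longrightarrow S_2\otimes\cO_E\longrightarrow\bigoplus_{i=1}^rk_{p_i}\longrightarrow0 .
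\]
Let $\mathcal J$ be the image of the middle map.
By \eqref{eq:vanishing}, the map $S_1\otimes H^0(\cV\otimes F)\to H^0(\mathcal J\otimes F)$ is surjective.
So $I_{2,1}=H^0(\mathcal J\otimes F)$, which has codimension at most $r$ in $R_{2,1}=S_2\otimes H^0(F)$.
We conclude by Remark~\ref{rk:semicontinuity}.
\end{proof}

\section{Complexity bounds}\label{sec:complexity}

We now combine Theorem~\ref{thm:planted} with the multiplication maps of \cite{BBCT}.
A system of $s$ independent bilinear forms is the annihilator of a linear space $T$ of $(n+1)\times(m+1)$ matrices, of dimension $(n+1)(m+1)-s$.
Its solutions are the matrices of rank one in $T$, up to scalars.
If $\dim T>mn$, then $T$ always contains such matrices, whether or not they were prescribed.
The next theorem comes arbitrarily close to this limit.

\begin{theorem}\label{thm:complexity}
Let $0<\varepsilon<1$ and $m\geq1$, and put $a=\min\{\lceil1/\varepsilon\rceil,\,m+1\}$.
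Consider a general system of type $\rho$ such that
\[
r\leq(n+1)(m+1)-s\leq(1-\varepsilon)mn,\qquad\rho_i\leq(m+1)/a\ \text{ for all }i.
\]
Given only its equations, a randomized algorithm computes all the points $\xi_i$ and all the fibers $\Lambda_i$.
It uses $(m+1)^{O(1)}(n+1)^{O(1/\varepsilon)}$ arithmetic operations, and it finds the roots of one univariate polynomial of degree $r$.
\end{theorem}

\begin{proof}
We have $2\leq a\leq w$ and $\lceil w/a\rceil=1+\lfloor m/a\rfloor\leq1+\varepsilon m$.
The hypotheses give $s\geq w+n+\varepsilon mn$ and $r\leq n(m-\lfloor m/a\rfloor)$.
So Theorem~\ref{thm:planted}~i) applies.

The matrices $\Phi_a$ and $\Phi_{a+1}$ have at most $w(n+1)^{a+1}$ rows and columns.
Gaussian elimination gives bases of $M_a$ and $M_{a+1}$, and the matrices of the maps $x_j\colon M_a\to M_{a+1}$.
Choose $h,g\in S_1$ such that $h$ vanishes at no $\xi_i$ and the numbers $g(\xi_i)/h(\xi_i)$ are distinct.
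A random choice from a large enough finite set works with high probability.

By Lemma~\ref{lem:criterion}, we can identify $M_a$ and $M_{a+1}$ with $P_a$ and $P_{a+1}$.
Then $h\colon M_a\to M_{a+1}$ is invertible, and the multiplication map $h^{-1}x_j$ acts on the $i$-th summand of $P_a$ as the scalar $x_j(\xi_i)/h(\xi_i)$.
Thus these summands are the eigenspaces of $h^{-1}g$.
We compute them from the roots of the characteristic polynomial of this map, and we read the coordinates of $\xi_i$ from the maps $h^{-1}x_j$.
Finally, $\Lambda_i$ is the projectivized left kernel of $\Phi(\xi_i)$.
\end{proof}

\begin{corollary}
Fix $\varepsilon>0$.
A general tensor of rank $r\leq\min\{l,(1-\varepsilon)mn\}$ in $k^{n+1}\otimes k^{m+1}\otimes k^{l}$ can be decomposed with polynomially many arithmetic operations and one univariate root computation.
The same holds for a general tensor of rank $r\leq(1-\varepsilon)n^2$ in $(k^{n+1})^{\otimes4}$.
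\end{corollary}

\begin{proof}
Write the tensor as $\sum_i\xi_i\otimes\eta_i\otimes\zeta_i$.
The vectors $\zeta_i$ are linearly independent, so the slices of the tensor span the space $T$ generated by the matrices $\xi_i\otimes\eta_i$.
Theorem~\ref{thm:complexity} recovers these matrices up to scalars, and the $\zeta_i$ are then the solution of a linear system.
For a tensor of order four, we group the last two factors.
General tensors of rank one in $k^{n+1}\otimes k^{n+1}$, at most $(n+1)^2$ in number, are linearly independent, so the same argument applies.
\end{proof}

\begin{remark}
We leave two questions open.
The first is whether \eqref{eq:TV} is sufficient for all $a\geq3$ and $r\leq mn$.
The second is the Hilbert function of a general overdetermined bilinear system in the bidegrees $(a,b)$ with $a,b\geq2$.
There the Koszul relations intervene, and the Macaulay matrices need not have maximal rank.
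\end{remark}

\end{document}
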